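\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Quad}{\mathcal{Q}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}

\title{The group configuration theorem for invariant types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Hrushovski's group configuration theorem \cite{Hru,Bou} recovers a type-definable group, in a stable theory, from the dependences between six points. Wang \cite[Theorem 2.25]{Wang} showed that the theory may be arbitrary, provided the type of the six points is generically stable. Our purpose is to remove this last stability assumption, and to determine what has to replace it. We prove three results.

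\begin{enumerate}
\item The theorem holds for \emph{invariant} types, which need be neither generically stable nor definable (Theorem \ref{thm_sym}). The independence hypothesis is that, for each line of the configuration, the three other points are independent from one saturated model containing that line. This is automatic for generically stable types. Our hypotheses are also necessary.

\item \emph{Symmetry of independence} can be dropped as well (Theorem \ref{thm_ord}). We characterize the configurations that come from a type-definable group with an invariant type fixed by left translations. This covers, for instance, the component $G^{00}$ of any definably amenable NIP group.

\item One cannot just delete generic stability from Wang's statement (Theorem \ref{thm_counter}). There is a nontrivial configuration which is both a definable and a regular group configuration in his sense, in a theory with no infinite type-definable group.
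\end{enumerate}

The closest earlier result is Wang's. By the recent theorem of Conant, Gannon and Hanson on Morley products \cite{CGH}, his hypothesis amounts to generic stability of each of the six points. Other extensions of Hrushovski's theorem restrict the theory, to simple \cite{BTW,dPKM} or o-minimal \cite{Pet} ones for example. In arbitrary theories, Hrushovski and Rideau-Kikuchi \cite[Proposition 3.15]{HR} proved a group chunk theorem for definable types; see also \cite{OG}. It starts from a single-valued operation, and uses definability to code germs.

We follow Hrushovski's plan: replace algebraicity with definability, then compose germs. However, the usual proof of the first step uses symmetry, and that of the second uses definability of types and strong germs, so both steps need other arguments. Section 1 contains the tools, including a group chunk lemma for invariant types. In Section 2, we state the theorems and carry out the first step. The group and the space are built in Section 3, and the counterexample in Section 4.

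Throughout, $T=T^{eq}$ is a complete theory, so finite tuples are elements. We let $\U$ be a monster model, and $\V\succ\U$ be $|\U|^+$-saturated and strongly $|\U|^+$-homogeneous. Global types are types over $\U$, and are realized in $\V$. For $D\subset \V$, we write $\Aut^*(D)$ for the group of automorphisms of $\V$ fixing $D$ pointwise and $\U$ setwise.

We fix $\kappa\geq|T|$ and a small $\kappa^+$-saturated model $M\prec\U$. A \emph{base} is a model $A\prec M$ of size at most $\kappa$, and to \emph{enlarge} $A$ is to replace it with a bigger base. Given $A$, a \emph{parameter set} is a set $C$ of size at most $\kappa$ with $A\subseteq C\subset\U$. Any parameter set can be moved into $M$ by an automorphism over $A$. A small model is \emph{rich} if it is $\kappa^+$-saturated and strongly $\kappa^+$-homogeneous.

\section{Invariant types}

In this section, $A$ is a base.

\subsection{Invariance and algebraic closure}

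A type over a $\kappa^+$-saturated model $N\supseteq A$ is \emph{$A$-invariant} if whether it contains $\phi(x,d)$ depends only on $\tp(d/A)$. It then has a unique $A$-invariant extension to any larger model. Global $A$-invariant types $p,q$ \emph{commute} if $p(x)\otimes q(y)=q(y)\otimes p(x)$, an equality that can be checked over $M$. The following is standard; see \cite[Chapters 2 and 5]{Sim}.

\begin{fact}\label{fact_lascar}
Let $B$ be a small model, and $d\equiv_B d'$ be small tuples. There is an infinite sequence $I$ such that $dI$ and $d'I$ are $B$-indiscernible. If $q$ is $B$-invariant and $c\models q|_{Bdd'I}$, both sequences are $Bc$-indiscernible. In that case, $d$ is sent to $d'$ by a product of automorphisms, each of which fixes a small model containing $Bc$. In particular, $d\equiv_{\acl(Bc)}d'$.
\end{fact}

\begin{lemma}\label{lem_inv}
Let $a\in\V$ be such that $\tp(a/\U)$ is $A$-invariant.
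\begin{enumerate}
\item If $A\subseteq B\prec\U$ is small, then $\tp(\acl(Ba)/\U)$ is $B$-invariant. So every element of $\Aut(\U/B)$ extends to an element of $\Aut^*(\acl(Ba))$.
\item Let $A\subseteq N\prec\U$ be $\kappa^+$-saturated, and $e\in\acl(Na)$. Then $\tp(e/Na)\vdash\tp(e/\U a)$. If $\tp(e/N)$ is $A$-invariant, so is $\tp(e/\U)$.
\item Let $d\equiv_A d'$ be small tuples in $\U$, and let $c\in\U$ realize $q|_{Add'}$, where $q$ is $A$-invariant. Then some element of $\Aut^*(\acl(Aca))$ sends $d$ to $d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from Fact \ref{fact_lascar}, with $c=a$ and $I$ in $\U$.

For the second, let $e'\equiv_{Na}e$, and pick $A\subseteq B\prec N$ of size at most $\kappa$ with $e,e'\in\acl(Ba)$. The type $\tp(aee'/\U)$ is $B$-invariant, and every element of $\U$ has a $B$-conjugate in $N$. Hence $e'\equiv_{\U a}e$. Moreover, $\tp(e/\U)$ is the unique $B$-invariant extension of $\tp(e/N)$, so it is the $A$-invariant one if that exists.

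For the third, take $I$ as in Fact \ref{fact_lascar}, and conjugate it over $Add'$ so that $c\models q|_{Add'I}$. Then $d$ is sent to $d'$ by a product of automorphisms of $\U$ fixing small models that contain $Ac$. Extend each factor using the first point.
\end{proof}

\subsection{Germs}

Let $p,p'$ be global $A$-invariant types. A \emph{germ} $f:p\to p'$ is a bijection $p(\V)\to p'(\V)$ which is the restriction of a $\U$-definable bijection. It is \emph{defined over} $C$ if that bijection can be chosen $C$-definable. Germs can be composed and inverted, and $\Aut(\U/A)$ acts on them. We write $f\equiv_C f'$ if $f$ and $f'$ are conjugate under $\Aut(\U/C)$.

A germ is determined by any one of its values. Thus, if $f(a)=a'$, the stabilizer of $f$ in $\Aut(\U/A)$ consists of the restrictions to $\U$ of the elements of $\Aut^*(Aaa')$. As $p$ is not assumed definable, a germ need not be coded by an imaginary.

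\subsection{Group chunks}

The next lemma is a version of the Weil--Hrushovski theorem. The point is that a relation between generic elements, and also its negation, can be tested by existential conditions that involve a single complete type.

\begin{lemma}\label{lem_chunk}
Let $G$ be a group on which $\Aut(\U/A)$ acts by automorphisms, and $q$ be a global $A$-invariant type. Suppose that the set $Y$ of realizations of $q|_A$ in $\U$ is equivariantly identified with a subset of $G$, and that $G=YY^{-1}$. Suppose also that $bx\models q|_C$ whenever $C$ is a parameter set, $b\in Y\cap C$ and $x\models q|_C$. Then $G$ is equivariantly isomorphic to an $A$-type-definable group, the inclusion of $Y$ is $A$-definable, and $q$ is fixed by left translations.
\end{lemma}

\begin{proof}
By equivariance, the triples $(b,x,bx)$ with $b\in Y$ and $x\models q|_{Ab}$ are the realizations of a complete type $S$ over $A$. Given $b_1,\dots,b_{2m}\in Y$, put $w=b_1b_2^{-1}\cdots b_{2m-1}b_{2m}^{-1}$. Call $(x_0,\dots,x_{2m})$ a \emph{run} if $S(b_i,x_i,x_{i-1})$ holds for odd $i$, and $S(b_i,x_{i-1},x_i)$ holds for even $i$. Any run satisfies $x_0=wx_{2m}$.

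Runs exist. Indeed, if $C$ contains the $b_i$, the realizations of $q|_C$ form one orbit of $\Aut(\U/C)$, which each $b_i$ maps equivariantly into itself, hence onto itself. Therefore $w=1$ if and only if some run has $x_0=x_{2m}$, and $w\neq1$ if and only if some run has $x_0\neq x_{2m}$. Both conditions are type-definable over $A$. By compactness, ``$w=1$'' is relatively $A$-definable in $Y^{2m}$.

The case $m=2$ shows that $G$ is the quotient of $Y^2$ by a relatively definable equivalence relation. This relation extends to a definable equivalence relation on a definable superset, so $G$ is a type-definable set of imaginaries. The case $m=3$ shows that the product is relatively definable. The inclusion of $Y$ is an equivariant map on a complete type, so it is definable. Finally, $q$ is fixed by $Y$, which generates $G$.
\end{proof}

\section{The group configuration theorem}

\subsection{Generics and configurations}

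\begin{defi}
Let $G$ be an $A$-type-definable group, acting definably on an $A$-type-definable set $X$. A \emph{generic} of $X$ is a global $A$-invariant type on $X$ which is fixed by $G=G(\U)$. Generics of $G$ refer to the action by left translations.

Let $q$ be a generic of $G$, and $p$ be any global $A$-invariant type. A \emph{generic action} of $G$ on $p$ is an injective $\Aut(\U/A)$-equivariant homomorphism from $G$ to the group of germs $p\to p$, such that $x$ and $g\cdot x$ are interalgebraic over $Ag$ whenever $g\in G$ realizes $q|_A$ and $x\models p$.
\end{defi}

So a space is connected in the sense of \cite{Wang} exactly when it has a definable generic. The first half of the next lemma is the argument of \cite[Lemma 2.1]{PT}.

\begin{lemma}\label{lem_comm}
If a generic $q$ of $G$ commutes with itself, then $q=q^{-1}$, and $q$ is fixed by right translations. If moreover $G$ is transitive on $X$, and $q$ commutes with a generic $p$ of $X$, then $q\cdot y=p$ for all $y\in X$.
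\end{lemma}

\begin{proof}
If $(g,h)\models q\otimes q|_C$, both $g^{-1}h$ and $h^{-1}g$ realize $q|_C$. So $q=q^{-1}$, and right invariance follows. By transitivity, $q\cdot y$ then does not depend on $y$. If $y\models p|_C$ and $g\models q|_{Cy}$, then $y\models p|_{Cg}$, so $g\cdot y\models p|_C$.
\end{proof}

A \emph{quadrangle} is a tuple $(a_1,a_2,a_3,b_1,b_2,b_3)$ in $\V$. Its \emph{lines} are $\{b_1,b_2,b_3\}$ and the three sets $\{b_i,a_j,a_k\}$; in such expressions, $\{i,j,k\}=\{1,2,3\}$. Two quadrangles are \emph{equivalent} if corresponding points are interalgebraic over $M$. Given an action, or a generic action, we put
$$\Quad(g_1,g_2,x)=(g_2g_1\cdot x,\ x,\ g_1\cdot x,\ g_1,\ g_2,\ g_2g_1).$$

\begin{defi}\label{def_config}
Consider the following conditions on a quadrangle and a base $A$.
\begin{itemize}
\item[(C1)] $b_i\in\acl(Ab_jb_k)$ and $a_j\in\acl(Ab_ia_k)$, for all $i,j,k$.
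\item[(C2)] The $b_i$ are in $\U$, and each $\tp(a_i/\U)$ is $A$-invariant.
\item[(C3)] Each $b_i$ has a finite orbit under $\Aut^*(Aa_ja_k)$.
\item[(S)] For each line $\ell$, there is a rich model containing $M\ell$ over which each of the three points outside $\ell$ has an $A$-invariant type.
\item[(O1)] There is a rich $N\prec\U$ containing $Mb_2$ such that $\tp(b_1/N)$ and $\tp(b_3/N)$ are $A$-invariant.
\item[(O2)] For each base $B$, some element of $\Aut^*(\acl(Ba_1))$ sends $a_3$ to $a_2$.
\end{itemize}
An \emph{invariant group configuration} is a quadrangle satisfying (C1)--(C3) and (S) for some $A$. It is \emph{regular} if $b_i\in\acl(Ma_ja_k)$ for all $i$. An \emph{ordered group configuration} is a quadrangle satisfying (C1)--(C3), (O1) and (O2) for some $A$.
\end{defi}

We always allow ourselves to replace a quadrangle with a conjugate over $M$.

\begin{rem}\label{rem_config}
\begin{enumerate}
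\item Given (C1) and (S), condition (C2) is only a normalization. Move into $\U$ the model attached to $\{b_1,b_2,b_3\}$, extend the type of $a_1$ invariantly, and apply Lemma \ref{lem_inv}(2).
\item For definable types, (C3) says that $b_i$ is algebraic over $A$ and the canonical basis of $\tp(a_ja_k/\U)$. It holds trivially in the regular case.
\item All conditions persist when $A$ is enlarged. All but (O2) pass to equivalent quadrangles, once $A$ contains the parameters of the equivalence. For invariance, this follows from Lemma \ref{lem_inv}(1). For (C3), note that the group involved is replaced with a commensurable one.
\end{enumerate}
\end{rem}

\begin{prop}\label{prop_converse}
Let $G$ be an $A$-type-definable group with a generic $q$ and a generic action on $p$. Let $g_2\models q|_M$ and $g_1\models q|_{Mg_2}$ be in $\U$, and let $x\models p$. Then $\Quad(g_1,g_2,x)$ is an ordered group configuration. If the generic action comes from a transitive definable action with generic $p$, and $q$ commutes with $q$ and $p$, then it is also an invariant group configuration.
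\end{prop}

\begin{proof}
Choose a rich $N\supseteq Mg_2$ with $g_1\models q|_N$. Then $g_2g_1\models q|_N$, so (O1), (C1) and (C2) hold. An element of $\Aut^*(Aa_ja_k)$ fixes the germ of $b_i$, hence fixes $b_i$, which gives (C3). By Lemma \ref{lem_inv}(1), some element of $\Aut^*(\acl(Ma_1))$ sends $b_2$ to $b_3$. It sends $a_3=b_2^{-1}\cdot a_1$ to $b_3^{-1}\cdot a_1=a_2$, which gives (O2).

Under the additional hypotheses, it remains to check (S) for $\ell=\{b_i,a_j,a_k\}$. By Lemma \ref{lem_comm}, we have $b_j\models q|_{Mb_i}$. Since $a_k\models p|_{Mb_ib_j}$, commutation gives $b_j\models q|_{M\ell}$. Take a rich $N'\supseteq M\ell$ with $b_j\models q|_{N'}$. By Lemma \ref{lem_comm} again, $b_k\models q|_{N'}$ and $a_i=b_j^{\pm1}\cdot a_k\models p|_{N'}$.
\end{proof}

\subsection{Statement of the theorems}

\begin{theo}\label{thm_sym}
A quadrangle is an invariant group configuration if and only if it is equivalent to some $\Quad(g_1,g_2,x)$ where, for some base $A$:
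\begin{enumerate}
\item $G$ is an $A$-type-definable group, acting definably and transitively on an $A$-type-definable set $X$;
\item $q$ and $p$ are generics of $G$ and $X$, and $q$ commutes with $q$ and $p$;
\item no element of $G\setminus\{1\}$ fixes the realizations of $p$, so that the action is faithful;
\item $g_2\models q|_M$, $g_1\models q|_{Mg_2}$ and $x\models p|_{Mg_1g_2}$.
\end{enumerate}
If the configuration is regular, one can take $X=G$ and $p=q$, with the action by left translations.
\end{theo}

\begin{theo}\label{thm_ord}
\begin{enumerate}
\item Up to equivalence, the ordered group configurations are exactly the quadrangles $\Quad(g_1,g_2,x)$, where $G$ is a group type-definable over a base, with a generic $q$ and a generic action on a type $p$, the elements $g_2\models q|_M$ and $g_1\models q|_{Mg_2}$ are in $\U$, and $x\models p$.
\item Up to equivalence, those which also satisfy $a_3a_1\equiv_N b_1b_3$, with $N$ as in (O1), are exactly the quadrangles of this form where $p=q$ and the action is by left translations.
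\end{enumerate}
\end{theo}

In each statement, the passage from groups to configurations follows from Proposition \ref{prop_converse} and Remark \ref{rem_config}(3). For Theorem \ref{thm_ord}(2), note that $a_3a_1$ and $b_1b_3$ are then both of the form $(y,g_2y)$ with $y\models q|_N$.

Let us compare with \cite[Definition 2.11]{Wang}. There, a \emph{definable group configuration} over $M$ is a quadrangle such that: its type over $M$ is definable; (C1) holds over $M$; for non-collinear points $\alpha,\beta,\gamma$, the types $\tp(\alpha/M\beta\gamma)$ and $\tp(\alpha\beta/M\gamma)$ have $M$-definable global extensions; and $b_i$ is interalgebraic over $M$ with $\mathrm{Cb}(a_ja_k/\acl(Mb_i))$.

\begin{coro}\label{coro_wang}
Consider a definable group configuration over $M$. Assume that (a) its type is generically stable, or (b) every algebraically closed set containing $M$ is a model. Then the conclusion of Theorem \ref{thm_sym} holds, with $p$ and $q$ definable, and generically stable in case (a).
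\end{coro}

\begin{proof}
We use that definability and generic stability pass to algebraic elements, over algebraically closed sets \cite[Lemma 1.11 and Proposition 1.24]{Wang}. Let $\ell$ be a line. The points outside $\ell$ are algebraic over $M\ell\alpha$, for one of them, $\alpha$. Choose a rich $N\supseteq M\ell$ over which the type of $\alpha$ is $M$-definable. If $\beta$ is outside $\ell$, then $\tp(\beta/N)$ is definable over $\acl(M\ell)$, and agrees on that set with the definable extension of $\tp(\beta/M)$. So the two agree on $N$, by stationarity in case (a), and because $\acl(M\ell)$ is a model in case (b). This gives (S), and we may assume (C2). Likewise, $\tp(a_ja_k/\U)$ is the unique $\acl(Mb_i)$-definable extension of $\tp(a_ja_k/\acl(Mb_i))$, which gives (C3). Now apply Theorem \ref{thm_sym}.
\end{proof}

Case (a) is Wang's theorem, except that he also names the parameters of $M$ over which the group is defined, which we do not.

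\begin{rem}
Here are some configurations that are not generically stable.
\begin{enumerate}
\item Take the Fra\"iss\'e limit of the finite structures consisting of an $\F_2$-vector space $W$, a set $I$ and a relation $R\subseteq W\times I$. For $J\subseteq I(A)$, let $q_J(x)$ say that $x\notin W(\U)$ and that, for $v,i\in\U$, the relation $R(x+v,i)$ holds if and only if $i\in J$. This is a generic of $W$ which commutes with itself, so it yields an invariant group configuration. It is never generically stable, and it is not definable if $J$ is infinite.
\item In NIP theories, invariant types commuting with themselves are generically stable \cite[Chapter 2]{Sim}, so the new cases there come from Theorem \ref{thm_ord}. If $G$ is definably amenable, then $G^{00}$ has a generic \cite[Section 5]{HP}. The simplest example is the type at $+\infty$ in the additive group of a real closed field.
\end{enumerate}
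\end{rem}

\subsection{From algebraicity to definability}

The classical argument exchanges the roles of the lines, which is not possible in an ordered configuration. Instead, we find a canonical Galois group commensurable with those of $a_1$ and $a_3$. This is in the spirit of Schlichting's theorem \cite{Sch}, although we do not use that result.

\begin{prop}\label{prop_dcl}
Every ordered group configuration is equivalent to one, with the same $b_i$ and the same $N$, in which $\dcl(Na_1)=\dcl(Na_3)$.
\end{prop}

\begin{proof}
Let $\Omega=\acl(Na_1)=\acl(Na_3)$. Let $H$ be the group of permutations of $\Omega$ which extend to automorphisms of $\V$ fixing $\U a_2$ pointwise. Its orbits are finite, since $\Omega\subseteq\acl(\U a_2)$.

\begin{claim}
There is $e\in\Omega$ such that $\Omega=\acl(Ne)$ and the set of fixed points of $H$ is $\dcl(Ne)$.
\end{claim}

\begin{proof}
As $a_2\in\acl(\U a_1)$, there is a finite tuple $e_0\in\Omega$ containing $a_1$ such that $\tp(a_2/\U e_0)\vdash\tp(a_2/\U\Omega)$. Let $\tau$ be an elementary permutation of $\Omega$ fixing $Ne_0$. By Lemma \ref{lem_inv}(2), it extends to some $\tilde\tau\in\Aut(\V/\U e_0)$. Then $\tilde\tau(a_2)\equiv_{\U\Omega}a_2$. Composing with an automorphism over $\U\Omega$, we may assume that $\tilde\tau$ fixes $a_2$. Hence $\Aut(\Omega/Ne_0)\leq H$.

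Let $e$ be the code of the finite set $He_0$. Then $H$ fixes $e$. Conversely, if $\tau\in\Aut(\Omega/Ne)$, then $\tau(e_0)=h(e_0)$ for some $h\in H$, so $h^{-1}\tau\in H$. Thus $H=\Aut(\Omega/Ne)$. Since $a_1\in\acl(e)$, the claim follows.
\end{proof}

Choose $d\in N$ such that $e$ and $a_1$ are interalgebraic over $Ad$, and $\sigma_0\in\Aut(N/A)$ with $\sigma_0(d)\in M$. Apply Lemma \ref{lem_inv}(3) to an enumeration of $N$ and its image under $\sigma_0$, with $c=b_3$ and $a=a_2$. It extends $\sigma_0$ to some $\sigma\in\Aut^*(Aa_1a_2)$. This automorphism preserves $N$, $\Omega$, $\U$ and $a_2$, so it normalizes $H$. Hence $a_1^*=\sigma(e)$ satisfies $\dcl(Na_1^*)=\dcl(Ne)$, and it is interalgebraic with $a_1$ over $M$.

The same argument, with $b_1$ and $a_3$ in place of $b_3$ and $a_1$, gives $a_3^*$, interalgebraic with $a_3$ over $M$, such that $\dcl(Na_3^*)=\dcl(Ne)$. Enlarge $A$ so that both interalgebraicities hold over $A$.

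For a base $B\supseteq A$, consider the set of all $\theta(a_3^*)$, where $\theta\in\Aut^*(\acl(Ba_1))$ sends $a_3$ to $a_2$. It is finite, it is nonempty by (O2), and it decreases as $B$ grows. Since the bases form a directed family, some $a_2^*$ lies in all these sets. It is interalgebraic with $a_2$ over $A$. The quadrangle $(a_1^*,a_2^*,a_3^*,b_1,b_2,b_3)$ satisfies (O2) by construction, and the other conditions by Remark \ref{rem_config}(3).
\end{proof}

\section{Constructing the group and the space}

\subsection{A group of germs}

In this subsection and the next, we fix an ordered group configuration as given by Proposition \ref{prop_dcl}. By (O2), the elements $a_2$ and $a_3$ have the same global type $p'$, and $a_2$ too is interdefinable with $a_1$ over $\U$. Let $p=\tp(a_1/\U)$. We get germs $f_1:p'\to p'$ and $f_2,f_3:p'\to p$, with
$$f_1(a_2)=a_3,\qquad f_2(a_3)=a_1,\qquad f_3=f_2f_1.$$
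The germ $f_2$ is defined over $N$, and (O2) gives $f_2\equiv_B f_3$ for every base $B$. By (C1), the germ $f_i$ has finitely many conjugates over $Ab_i$. With (C3), this shows that
\begin{equation}\label{eq_comm}
\text{the stabilizers of $f_i$ and $b_i$ in $\Aut(\U/A)$ are commensurable.}
\end{equation}

We first approximate $f_3$ by an imaginary, as well as possible. Call $(B,c)$ \emph{admissible} if $B\supseteq A$ is a base, $c$ is interalgebraic with $b_3$ over $B$, and every element of $\Aut(\U/B)$ fixing $f_3$ fixes $c$. By \eqref{eq_comm}, an example is given by $B=A$ and the code of the orbit of $b_3$ under the stabilizer of $f_3$. Choose an admissible pair for which the number $n$ of conjugates of $f_3$ over $Bc$ is minimal, and rename $B$ as $A$. The pair remains admissible and minimal when $A$ is enlarged.

Let $Q$ be the set of conjugates of $f_3$ over $A$. The map $\pi:\sigma(f_3)\mapsto\sigma(c)$ is well-defined on $Q$, equivariant, and has fibers of size $n$. Let $q$ be the global $A$-invariant extension of $\tp(c/N)$. For a parameter set $C$, put
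$$Q_C=\{f\in Q : \pi(f)\models q|_C\}.$$

\begin{lemma}\label{lem_orbit}
The set $Q_C$ is a single orbit of $\Aut(\U/C)$.
\end{lemma}

\begin{proof}
We may assume $C\subseteq M$. Every element of $Q_C$ is conjugate over $C$ to an element of $\pi^{-1}(c)$. By minimality of $n$, the group $\Aut(\U/Cc)$ is transitive on this fiber.
\end{proof}

In particular, enlarging $A$ to $A'$ replaces $Q$ with $Q_{A'}$, and does not change $Q_C$ for $C\supseteq A'$.

Let $\Gamma$ be the set of germs $k:p\to p$ such that $kQ_C=Q_C$ for every parameter set $C$ over which $k$ is defined. Since $kQ_C$ is also an orbit, it suffices that $kQ_C$ meet $Q_C$, and it suffices to check this for all large enough $C$. So $\Gamma$ is a group, it is invariant under $\Aut(\U/A)$, and it does not change when $A$ is enlarged.

Fix $d\in N$ such that $f_2$ is defined over $Ad$. Let $D$ be the set of realizations of $\tp(d/A)$ in $\U$. For $e\in D$, let $f^e$ be the corresponding conjugate of $f_2$. As $f_2\equiv_A f_3$, we have $Q=\{f^e:e\in D\}$.

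\begin{lemma}\label{lem_QQ}
We have $\Gamma=QQ^{-1}$.
\end{lemma}

\begin{proof}
If $k\in\Gamma$ is defined over $C$ and $f\in Q_C$, then $k=(kf)f^{-1}\in QQ^{-1}$.

For the converse, let $\Delta$ be the group of germs $k:p\to p$, defined over $N$, such that $kf_3\equiv_N f_3$. Let $e\in D\cap N$, and let $\sigma_0\in\Aut(N/A)$ send $d$ to $e$. Apply Lemma \ref{lem_inv}(3) twice, with $b_1$ and with $b_3$, taking $a=a_2$. It extends $\sigma_0$ to an automorphism $\sigma_1$ fixing $f_1$, and to an automorphism $\sigma_3$ fixing $f_3$. Then $\sigma_1\sigma_3^{-1}$ fixes $N$ pointwise, and sends $f_3$ to
$$\sigma_1(f_2f_1)=f^ef_1=f^ef_2^{-1}f_3.$$
So $f^ef_2^{-1}\in\Delta$. Now let $k=f^e(f^{e'})^{-1}$, with $e,e'\in D$, and let $C$ be a parameter set containing $e,e'$. To show that $kQ_C$ meets $Q_C$, we may assume $C\subseteq N$. Then $k\in\Delta$, so both $f_3$ and $kf_3$ are in $Q_C$.
\end{proof}

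Pick $e\in D\cap M$, put $f_0=f^e$, and enlarge $A$ to contain $e$. Replace $a_2$ and $a_3$ with $f_0(a_2)$ and $f_0(a_3)$, which are interdefinable with them over $A$. This replaces $Q$ with $Qf_0^{-1}$, and changes neither $\Gamma$ nor any of the properties above. So, from now on,
$$p'=p,\qquad Q\subseteq\Gamma,\qquad f_1,f_2,f_3\in\Gamma.$$

\subsection{Type-definability of the group}

So far, $\Gamma$ is an abstract group. We now show that its quotient by a finite subgroup is type-definable.

\begin{lemma}\label{lem_compat}
Let $k\in\Gamma$ be defined over $C$, and $f,f'\in Q_C$. If $\pi(f)=\pi(f')$, then $\pi(kf)=\pi(kf')$.
\end{lemma}

\begin{proof}
We may assume that $C\subseteq M$ and $f=f_3$, and then that $C$ is a base. The element $c'=(c,\pi(kf_3))$ is fixed by the stabilizer of $f_3$ in $\Aut(\U/C)$, which has finite index in $\Aut(\U/Cc)$. So $(C,c')$ is admissible. By minimality, some $\sigma\in\Aut(\U/Cc')$ sends $f_3$ to $f'$. Then $\pi(kf')=\sigma(\pi(kf_3))=\pi(kf_3)$.
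\end{proof}

Let $F$ be the set of $k\in\Gamma$ such that $\pi(kf)=\pi(f)$, where $k$ is defined over $C$ and $f\in Q_C$. By Lemma \ref{lem_orbit}, this does not depend on $C$ or $f$. By Lemma \ref{lem_compat}, $F$ is a normal subgroup of $\Gamma$. It has at most $n$ elements, since any finitely many of them can be tested on the same $f$.

As $F$ is finite and invariant under $\Aut(\U/A)$, we can move parameters defining its elements into $M$, and enlarge $A$ to contain them. Then each fiber of $\pi$ is a union of $m=n/|F|$ cosets of $F$.

\begin{lemma}\label{lem_fibers}
The fibers of $\pi$ are cosets of $F$.
\end{lemma}

\begin{proof}
For $e,e'\in D$, write $eEe'$ if $Ff^e=Ff^{e'}$. We show that $E$ is relatively $A$-definable.

The pairs $(e,y)$ with $e\in D$ and $y\models q|_{Ae}$ form a complete type $R$ over $A$. By Lemma \ref{lem_compat} and equivariance, there is an $A$-definable map $\phi$ on $R$ such that $\phi(e,\pi(f))=\pi(f^ef)$ for all $f\in Q_{Ae}$. We claim that
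$$\neg\, eEe'\iff \exists y\ \big(R(e,y)\wedge R(e',y)\wedge\phi(e,y)\neq\phi(e',y)\big).$$
Suppose $eEe'$, and let $y=\pi(f)$ satisfy $R(e,y)$ and $R(e',y)$. Then $f^ef$ and $f^{e'}f$ are elements of $Q$ in the same coset of $F$, so $\phi(e,y)=\phi(e',y)$. Conversely, suppose that the right-hand side fails, and take $f\in Q_{Aee'}$. Then $\pi(f^ef)=\pi(f^{e'}f)$. Lemma \ref{lem_compat}, applied to $(f^e)^{-1}$, gives $(f^e)^{-1}f^{e'}\in F$, so $eEe'$. Thus the complement of $E$ in $D^2$ is type-definable over $A$.

The relation $E_0$ given by $\pi(f^e)=\pi(f^{e'})$ is relatively $A$-definable, and each of its classes consists of exactly $m$ classes of $E$. So $eEe'$ holds if and only if $eE_0e'$ and their $E_0$-class contains $m-1$ elements which are $E$-inequivalent to one another, to $e$ and to $e'$. This is type-definable over $A$. By compactness, $E$ is relatively $A$-definable.

It follows that the coset $Ff_3$ is coded over $A$ by an imaginary $c'$. The pair $(A,cc')$ is admissible, and the conjugates of $f_3$ over $Acc'$ lie in $Ff_3$. By minimality, $n\leq|F|$, so $m=1$.
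\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ord}]
1. Let $G=\Gamma/F$. By Lemma \ref{lem_fibers}, the map $\pi(f)\mapsto Ff$ identifies the set $Y$ of realizations of $q|_A$ with a subset of $G$. By Lemma \ref{lem_QQ}, $G=YY^{-1}$. Let $b\in Y\cap C$ and $y\models q|_C$. Write $b=\pi(f^e)$, and conjugate $e$ over $C$ so that $y\models q|_{Ce}$. Since $f^e\in\Gamma$, we get $by\models q|_C$. By Lemma \ref{lem_chunk}, $G$ is an $A$-type-definable group with generic $q$.

Put $g_i=Ff_i$. By \eqref{eq_comm}, $g_i$ is interalgebraic with $b_i$ over $A$. We have $g_3\models q|_N$ and $g_2\in G(N)$, so $g_1=g_2^{-1}g_3\models q|_N$. Also $g_2\equiv_Bg_3$ for every base $B$, so $g_2\models q|_M$.

Let $x_i$ be the code of the finite set $Fa_i$. It is interalgebraic with $a_i$ over $A$, and the $x_i$ have the same $A$-invariant global type. As $F$ is normal, $\Gamma$ acts by germs on this type. If $k$ acts trivially, then $k(a_1)\in Fa_1$, so $k\in F$. We thus get an injective equivariant homomorphism from $G$, with $g_1\cdot x_2=x_3$ and $g_2\cdot x_3=x_1$. The elements $x_2$ and $g_3\cdot x_2$ are interalgebraic over $Ag_3$, and any pair $(g,x)$ as in the definition of generic actions is conjugate to $(g_3,x_2)$ under $\Aut^*(A)$. So this is a generic action, and the configuration is equivalent to $\Quad(g_1,g_2,x_2)$.

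2. Suppose that the original configuration satisfied $a_3a_1\equiv_Nb_1b_3$. We may assume that all the equivalences used so far hold over $A$. Transporting $(g_1,g_3)$ by an automorphism over $N$, we find $y_3,y_1\in G(\V)$ realizing $q|_N$, interalgebraic over $A$ with $a_3$ and $a_1$ respectively, such that $y_1=g_2y_3$. By Lemma \ref{lem_inv}(1), $\tp(y_1/\U)$ is $A$-invariant, so it equals $q$.

Let $\theta\in\Aut^*(\acl(Aa_1))$ send the current $a_3$ to the current $a_2$. It fixes $y_1$ and sends $g_2$ to $g_3$. So $y_2=\theta(y_3)=g_3^{-1}y_1$ is interalgebraic with $a_2$ over $A$. It realizes $q$, and $g_1y_2=y_3$. Hence the configuration is equivalent to $\Quad(g_1,g_2,y_2)$.
\end{proof}

\subsection{The homogeneous space, and end of the proof}

\begin{lemma}\label{lem_reduction}
Every invariant group configuration is equivalent to an ordered one.
\end{lemma}

\begin{proof}
Apply (S) to the lines $\{b_2,a_1,a_3\}$ and $\{b_1,a_2,a_3\}$, and move the two models into $\U$ over $Mb_1b_2b_3$. The first gives (O1). The second gives a rich $N'\supseteq Mb_1$ with $b_2\models q_2|_{N'}$ and $b_3\models q_3|_{N'}$, for some global $A$-invariant types $q_2,q_3$.

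It remains to arrange (O2). Enlarge $A$ so that the finite orbit $Z$ of $a_3$ under $\Aut^*(\acl(Aa_1)b_2)$ is as small as possible. Choose a finite tuple $d\in N'$ containing $b_1$ such that $\tp(b_2/Adb_3)\vdash\tp(b_2/N'b_3)$. By Lemma \ref{lem_inv}(2),
\begin{equation}\label{eq_isol}
\tp(b_2b_3/Ad)(u,v)\cup q_3(v)\vdash q_2(u).
\end{equation}
By Lemma \ref{lem_inv}(3), there is $\rho\in\Aut^*(\acl(Ab_3a_1))$ with $\rho(d)\in M$. It fixes $a_2$, so $a_2'=\rho(a_3)$ is interalgebraic with $a_2$ over $A\rho(b_1)\subseteq M$.

Apply $\rho$ to \eqref{eq_isol}. As $b_3\models q_3|_M$, we get $\rho(b_2)\models q_2|_M$. By Lemma \ref{lem_inv}(1), some $\tau\in\Aut^*(\acl(Ma_1))$ sends $\rho(b_2)$ to $b_2$. Then $\tau\rho$ fixes $\acl(Aa_1)b_2$, so $\tau(a_2')\in Z$. By minimality of $Z$, for every base $B\supseteq A$, some $\theta\in\Aut^*(\acl(Ba_1)b_2)$ sends $a_3$ to $\tau(a_2')$. So $\tau^{-1}\theta$ witnesses (O2) for the quadrangle in which $a_2'$ replaces $a_2$.
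\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sym}]
By Lemma \ref{lem_reduction} and Theorem \ref{thm_ord}, we may assume that the configuration is $\Quad(g_1,g_2,x)$, for a group $G$ with generic $q$ and a generic action on $p$. It still satisfies (S). Given two of its points, some line contains the second and not the first. So each point realizes its invariant type over $M$ and any other point. Hence $q$ commutes with $q$ and $p$, and $g_1\cdot x\models p|_{Mx}$. By Lemma \ref{lem_comm}, $q$ is fixed by right translations.

We have to turn the generic action into an action, without strong germs. Enlarge $A$ so that $\tp(g_1\cdot x/Ag_1x)\vdash\tp(g_1\cdot x/Mg_1x)$. Let $\psi$ be an $A$-definable map such that $\psi(g_1,x)$ codes the finite set of realizations of this type. Conjugating by $\Aut^*(A)$, we see that, for any parameter set $C$, any $g\in G$ realizing $q|_C$ and any $y\models p$, the element $\psi(g,y)$ codes the set of conjugates of $g\cdot y$ over $Cgy$.

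Let $k\in G\cap C$, and suppose that its germ is given by a $C$-definable bijection $\lambda$. For $g,y$ as above, we have $gk\models q|_C$, $\dcl(C,gk,y)=\dcl(C,g,\lambda(y))$ and $gk\cdot y=g\cdot\lambda(y)$. Therefore
\begin{equation}\label{eq_psi}
\psi(gk,y)=\psi(g,\lambda(y)).
\end{equation}
Since $p$ and $q$ commute, \eqref{eq_psi} also holds for $y\in\U$ realizing $p|_C$ and $g\models q$.

The group $G$ acts on the restrictions to $q(\V)$ of $\U$-definable maps, by $(k\chi)(g)=\chi(gk)$. For $y\in\U$ realizing $p|_A$, let $[y]$ be the map $g\mapsto\psi(g,y)$ on $q(\V)$. Then \eqref{eq_psi} reads
\begin{equation}\label{eq_equiv}
k[y]=[\lambda(y)]\qquad\text{for all } y\models p|_C.
\end{equation}
As $y\in\acl(A,g,\psi(g,y))$ for $g\models q$, the map $y\mapsto[y]$ has finite fibers. We identify $[y]$ with the code of its fiber. This is compatible with $\Aut(\U/A)$, so $y\mapsto[y]$ becomes an $A$-definable map. Let $\bar p$ be the image of $p$, let $P$ be the set of realizations of $\bar p|_A$ in $\U$, and let $X=GP$. By \eqref{eq_equiv}, if $z\models\bar p|_C$ and $k\in G\cap C$, then $kz\models\bar p|_C$. Here $C$ is arbitrary, since parameters for $\lambda$ can be chosen so that $z$ still realizes $\bar p$ over them and $C$.

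\begin{claim}
The set $X$ is $A$-type-definable, and the action of $G$ on $X$ is definable and transitive.
\end{claim}

\begin{proof}
By equivariance, the map $(g,z)\mapsto gz\in P$ is $A$-definable on the complete type $R=q\otimes\bar p|_A$. Let $(k,z),(k',z')\in G\times P$. There is $h\in G$ such that $(hk,z)$ and $(hk',z')$ realize $R$, namely any $h\models q|_{Akk'zz'}$. For every $h$ with this property, $kz=k'z'$ if and only if $(hk)z=(hk')z'$. So the relation $kz=k'z'$ and its negation are both type-definable over $A$. Thus $X$ is the quotient of $G\times P$ by a relatively $A$-definable equivalence relation. The action, which is induced by multiplication on $G$, and the inclusion of $P$ are then $A$-definable.

The pair $([x],g_1[x])=([x],[g_1\cdot x])$ realizes $\bar p\otimes\bar p|_A$, with the second point generic over the first. So any two elements $z,z'$ of $P$ are in the orbit of a realization of $\bar p|_{Azz'}$, which proves transitivity.
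\end{proof}

Thus $\bar p$ is a generic of $X$, and it commutes with $q$ because $p$ does. By \eqref{eq_equiv}, the configuration is equivalent to $\Quad(g_1,g_2,[x])$. Let $K$ be the normal subgroup of those elements of $G$ which fix the realizations of $\bar p$. It is finite, since $k\mapsto k\cdot x$ is injective and $[k\cdot x]=[x]$ for $k\in K$. It is normal and fixes a point, so it acts trivially on $X$. Replacing $G$ with $G/K$ gives points 1--4.

Finally, suppose that the configuration is regular. Then $g\in\acl(A,z,gz)$ for $(g,z)\models q\otimes\bar p|_A$. If $z\in P$ were fixed by distinct elements $k_t\in G$, for $t<\omega$, we could take $g$ realizing $q$ over $Az$ and all the $k_t$. The elements $gk_t$ would then have the same type over $A,z,gz$, a contradiction. So the stabilizers are finite.

We conclude as in \cite{Wang}. For $z_0\in X(M)$, the equivariant map $y\mapsto yz_0$ from $G$ to $X$ has finite fibers, and sends $q$ to $\bar p$ by Lemma \ref{lem_comm}. Choose $y\models q$ with $yz_0=[x]$. Then $\Quad(g_1,g_2,y)$ is equivalent to the configuration.
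\end{proof}

\section{A definable configuration without a group}

It is natural to hope that Corollary \ref{coro_wang} holds without (a) or (b), or that nonforking of the non-collinear triples could replace (S). Both hopes fail, even if one only asks for some infinite group.

Let $T_0$ be the model completion of the empty theory in the language with one binary operation. We use the following facts from \cite[Section 3]{KR}. The theory $T_0$ is complete and eliminates quantifiers, and every structure in this language embeds in a model. In the home sort, the algebraic closure of a set is the substructure it generates. Every imaginary $e$ satisfies $e\in\dcl(c)$ for some real tuple $c\in\acl(e)$ \cite[Proposition 3.22]{KR}.

\begin{theo}\label{thm_counter}
Over any model $M$ of $T_0$, there is a definable group configuration, with no point in $M$, such that:
\begin{enumerate}
\item on each line, every point is the product of the other two;
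\item every non-collinear triple, in any order, is a Morley sequence over $M$ of one and the same $M$-definable type.
\end{enumerate}
However, no infinite group is type-definable in $T_0^{eq}$, over any set of parameters.
\end{theo}

\begin{proof}
Since $M$ is existentially closed, it contains an element $o$ with $o\cdot o=o$. For a structure $B$ and an $\F_2$-vector space $W$, let $B\times W$ be the product structure, with $(b,w)\cdot(b',w')=(b\cdot b',w+w')$. We identify $B$ with $B\times\{0\}$.

Let $q$ be the global type determined by the quantifier-free type of $(o,1)$ in $\U\times\F_2$. An equation $t(x,m)=t'(x,m)$ belongs to $q$ if and only if $t(o,m)=t'(o,m)$ and the numbers of occurrences of $x$ in $t$ and $t'$ have the same parity. So $q$ is definable over $o$.

Embed $M\times\F_2^3$ in $\U$ over $M$. Let $u,v,w$ be a basis of $\F_2^3$, write $e_s=(o,s)$, and put
$$(a_1,a_2,a_3,b_1,b_2,b_3)=(e_{u+v+w},\,e_w,\,e_{u+w},\,e_u,\,e_v,\,e_{u+v}).$$
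Three of these points are collinear exactly when their indices sum to zero, which gives the first property. Otherwise, their indices are linearly independent. If $s$ is outside a subspace $W$, then $M\times(W\oplus\F_2s)\simeq(M\times W)\times\F_2$, so $e_s\models q|_{M\times W}$. This gives the second property, hence all the required definability conditions. Finally, $\tp(a_ja_k/\acl(Mb_i))$ is definable over $Mb_i$ and contains the formula $x\cdot y=b_i$, so its canonical basis is interdefinable with $b_i$ over $M$. We thus have a definable group configuration.

Now suppose that $G$ is an infinite group, type-definable over a small model $N$. By compactness, there is $n$ such that every $g\in G$ is definable over a real tuple of length at most $n$ from $\acl(g)$. Take $g\in G$ outside $N$, such a tuple $c$, and the substructure $C$ generated by $Nc$. Note that $c$ is not contained in $N$.

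Let $C_0,\dots,C_n$ be copies of $C$, pairwise disjoint over $N$. Make $D=C_0\cup\dots\cup C_n\cup\{\infty\}$ a structure by giving the value $\infty$ to all products not yet defined, and embed $D$ in $\U$ over $N$. By quantifier elimination, we get conjugates $(g_i,c_i)$ of $(g,c)$ over $N$, with $c_i$ in $C_i$.

The element $h=g_0\cdots g_n$ of $G$ is definable over $D$. So it is definable over a tuple of at most $n$ elements of $D$. For some $i$, this tuple avoids $C_i\setminus N$. The set $D'=D\setminus(C_i\setminus N)$ is a substructure, over which $h$ and all the $g_j$ with $j\neq i$ are definable. Since $G$ is a group, $g_i\in\dcl(D')$. Hence $c_i$ is algebraic over $D'$, so it lies in $D'\cap C_i=N$. This is a contradiction.
\end{proof}

\begin{rem}
One can see why (S) fails in this example. If $b_1\in\U$ and $a_2\models q$, then $a_3=b_1\cdot a_2$ satisfies $(a_3\cdot m)\cdot a_3=(b_1\cdot m)\cdot b_1$ for all $m\in\U$. So the global type of $a_3$ depends on $b_1$, although $a_3\models q|_{Mb_1b_2}$.

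The theory $T_0$ has the independence property. We do not know whether, in NIP theories, a regular quadrangle satisfying (C1), whose non-collinear triples are forking independent, always comes from a type-definable group.
\end{rem}

\end{document}
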